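\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\dl}{\delta}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\jsZ}{\mathcal{Z}}
\newcommand{\dn}{\dim_{\mathrm{nuc}}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title[The optimal tolerance for $\jsZ$-stability]{Nuclear dimension, $\jsZ$-stability, and the optimal tolerance for colourable approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

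\begin{abstract}
Let $A$ be a separable $C^*$-algebra with no elementary subquotients.
We show that $A$ is $\jsZ$-stable if, for some $n$ and some fixed $\dl<1/(n+2)$, every finite subset of its unit ball has an $(n+1)$-colourable completely positive approximation to within $\dl$.
Earlier theorems, due to Winter and Tikuisis for simple algebras and to OpenAI in general, assume finite nuclear dimension, which means that the tolerance can be made arbitrarily small.
The constant $1/(n+2)$ is optimal for every $n$, even for simple stably projectionless algebras.
For $n\geq1$ it is also optimal for simple unital AH algebras.
\end{abstract}

\maketitle

\section{Introduction}

A central fact in the structure theory of nuclear $C^*$-algebras is that finite nuclear dimension forces absorption of the Jiang--Su algebra $\jsZ$, provided that elementary subquotients are excluded.
Winter proved this for separable simple unital algebras \cite{Win}.
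Tikuisis removed the unit and allowed finitely many ideals \cite[Theorem 8.5 and Corollary 8.7]{Tik14}.
The general separable case was conjectured by Robert and Tikuisis \cite{RT} and recently proved by OpenAI \cite{OAIdim}, together with the converse for nuclear algebras.
The other part of Tikuisis's theorem, whose hypotheses concern the Cuntz semigroup, has been superseded by the solution of the Toms--Winter conjecture \cite{EHSSTW,OAIcu,Thi}.

Nuclear dimension at most $n$ requires approximations with $n+1$ colours and arbitrarily small error.
This article determines how small the error actually has to be.
Put
\begin{equation}\label{DeltaDef}
 \dl_n(A):=\sup_{\cF}\ \inf_{(F,\psi,\phi)}\ \max_{a\in\cF}\|\phi\psi(a)-a\|\ \in[0,1].
\end{equation}
Here $\cF$ runs over the finite subsets of the unit ball of $A$, and $(F,\psi,\phi)$ runs over the $(n+1)$-colourable triples that appear in the definition of nuclear dimension (Definition \ref{ApproxDefn}).
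Thus $\dn A\leq n$ if and only if $\dl_n(A)=0$.

Our main result, Theorem \ref{MainThm}, says that for a separable $C^*$-algebra $A$ with no elementary subquotients,
\begin{equation}\label{MainImplication}
 \dl_n(A)<\frac1{n+2}\ \text{ for some }n\quad\Longrightarrow\quad A\text{ is nuclear and }A\cong A\otimes\jsZ.
\end{equation}
For instance, two-colourable approximations to within $0.33$ are enough, and so is $\dl_n(A)=o(1/n)$.
We do not assume that $A$ is simple, unital or exact.

The constant cannot be improved.
In fact, for such $A$ and every $n\geq1$, Corollary \ref{Trichotomy} gives
\begin{equation}\label{TrichotomyEq}
 \dl_n(A\otimes\K)=
 \begin{cases}
 0 &\text{if $A$ is nuclear and $\jsZ$-stable,}\\
 1/(n+2) &\text{if $A$ is nuclear and not $\jsZ$-stable,}\\
 1 &\text{if $A$ is not nuclear.}
 \end{cases}
\end{equation}
The last two lines hold for $n=0$ as well.
We also construct a simple unital AH algebra which is not $\jsZ$-stable and has $\dl_n=1/(n+2)$ for all $n\geq1$.
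Finally, we show that positivity of the downward maps $\psi$ cannot be dropped, even with two colours and errors tending to zero.

With a fixed tolerance, the individual colours of an approximation need not be approximately central, and the downward maps need not be approximately order zero.
The usual arguments rely on both properties.
Instead, we dilate each colour to a Hilbert module and average over an approximate diagonal.
Using diagonals to manufacture intertwiners is an idea from the perturbation theory of Christensen, Sinclair, Smith, White and Winter \cite{CSSWW}.
The new ingredient is an operator inequality, Proposition \ref{Models} (ii), which shows that the tolerance survives this averaging with no loss in the constant.
We deduce that the central sequence algebra of $A$ has no characters.
For finite nuclear dimension, this conclusion comes from \cite[Proposition 4.3]{WZ10}, and as in that proof we use the approximations twice.
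The last step is the Kirchberg--R{\o}rdam character criterion, proposed in \cite{KR} and proved in \cite{OAIchar}.
It is the only recent result on which \eqref{MainImplication} depends.

The article is arranged as follows.
Section \ref{NucSec} introduces a two-parameter form of the hypothesis and shows that it implies nuclearity.
The averaging is carried out in Section \ref{AvgSec}.
In Section \ref{ElemSec} we use it to show that $\ell^\infty(\N,A)$ has no elementary subquotients, and in Section \ref{MainSec} we use it again to prove the main theorem.
Sections \ref{StableSec} and \ref{UnitalSec} establish optimality for stable and for unital algebras respectively.

\subsection{Notation}
We write $A^1$ for the closed unit ball of $A$ and $A^\sim$ for its unitization.
A scalar in an operator inequality stands for that multiple of the identity.
Inner products are linear in the second variable.
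For vectors $\xi,\zeta$ in a Hilbert $A$-module, $\xi^*\zeta\in A$ is their inner product, and $\xi\zeta^*$ is the operator $\eta\mapsto\xi(\zeta^*\eta)$.

Following \cite{TV}, we call $A$ \textbf{nowhere scattered} if no nonzero quotient of an ideal of $A$ is elementary.
Equivalently, no representation of $A$ has a nonzero compact operator in its image.
When this fails, some representation sends a positive contraction to a rank one projection.

\section{Colourable approximations and nuclearity}
\label{NucSec}

\begin{defn}\label{ApproxDefn}
(cf.\ \cite[Definition 2.1]{WZ10})
An \textbf{$(n+1)$-colourable triple} $(F,\psi,\phi)$ for $A$ consists of a finite dimensional $C^*$-algebra $F=F_0\oplus\cdots\oplus F_n$, a c.p.c.\ map $\psi=(\psi_0,\dots,\psi_n):A\to F$, and a linear map $\phi:F\to A$ whose restrictions $\phi_i:=\phi|_{F_i}$ are c.p.c.\ order zero.

Let $\gamma,\dl\geq0$.
We say that $A$ is \textbf{$(n,\gamma,\dl)$-approximable} if, for every finite set $\cF\subset A^1$ and every $\e>0$, there is such a triple with
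\begin{align}
 \|\phi\psi(a)-a\|&\leq\dl+\e &&\text{for all }a\in\cF,\label{NormCond}\\
 \phi\psi(b)&\leq b+\gamma+\e &&\text{for all positive }b\in\cF.\label{OrderCond}
\end{align}
\end{defn}

When $\gamma=\dl$, the second condition follows from the first.
So $A$ is $(n,\dl,\dl)$-approximable exactly when $\dl_n(A)\leq\dl$.

Before using an approximate diagonal we must know that $A$ is nuclear.
The averaging in the next proof is in the spirit of Christensen and Sinclair's construction of module maps \cite{CS}.

\begin{prop}\label{Nuclear}
If $\dl_n(A)<1$ for some $n$, then $A$ is nuclear.
\end{prop}

\begin{proof}
Fix $\dl$ with $\dl_n(A)<\dl<1$.
Let $B$ be a $C^*$-algebra and let $\pi\times\rho$ be an irreducible representation of $A\otimes_{\max}B$ on $H$.
It suffices to show that it is continuous for the minimal norm.
Note that $M:=\pi(A)''$ is a factor.

For each finite subset of $A^1$, choose a triple approximating it to within $\dl$.
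The maps $a\otimes b\mapsto\pi(\phi\psi(a))\rho(b)$ factor through $F\otimes B$, so they are c.p.\ on $A\otimes_{\min}B$, with norm at most $n+1$.
A point-weak$^*$ cluster point of the maps $\pi\phi\psi$ is therefore a map $T:A\to M$ such that $\|T-\pi\|\leq\dl$ and $a\otimes b\mapsto T(a)\rho(b)$ is c.p.\ on $A\otimes_{\min}B$.
Let $(\sigma\times\rho',K,V)$ be the minimal Stinespring dilation of the latter map.
Then $V^*\sigma(a)V=T(a)$.
Testing against the total set of vectors $\sigma(a)\rho'(b')Vh$ shows that $\rho'(b)V=V\rho(b)$.

Extend $\sigma$ normally to $A^{**}$, and regard $M$ as a direct summand of $A^{**}$.
By Kaplansky's density theorem,
\begin{equation}\label{BidualEstimate}
 V^*\sigma(x)V\in M\quad\text{and}\quad\|V^*\sigma(x)V-x\|\leq\dl\|x\|\qquad(x\in M).
\end{equation}

Choose a nonzero projection $e\in M$ such that the factor $eMe$ is either finite, or $\sigma$-finite of type III.
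Let $S$ be the semigroup of isometries of $eMe$.
For every nonzero $d\in(eMe)_+$ there are $s_1,\dots,s_k\in S$ and $c>0$ with
\begin{equation}\label{Dixmier}
 \frac1k\sum_js_j^*ds_j\geq ce.
\end{equation}
In the finite case this follows from Dixmier's averaging theorem.
In the other case it holds because every nonzero spectral projection of $d$ in $eMe$ is equivalent to $e$.

Let $\mathcal C$ be the weak$^*$-closed convex hull of $\{\sigma(s)^*Vs:s\in S\}$.
It is weak$^*$-compact and invariant under the maps $W\mapsto\sigma(s)^*Ws$.
For $W,W'\in\mathcal C$ we have
\[ W=\sigma(e)We,\quad \rho'(b)W=W\rho(b),\quad W^*W'\in eMe,\quad\|V^*W-e\|\leq\dl. \]
Indeed, these hold on the generators by \eqref{BidualEstimate}, and pass to $\mathcal C$ by separate weak$^*$-continuity.
In particular $0\notin\mathcal C$.
Take $W\in\mathcal C$ of least norm $r>0$.

Let $u$ be a unitary of $eMe$ and put $W_\pm:=\frac12(W\pm\sigma(u)^*Wu)$.
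Then $W_+\in\mathcal C$ and $W_+^*W_++W_-^*W_-\leq r^2e$.
If $W_-\neq0$, apply \eqref{Dixmier} to $d=W_-^*W_-$.
The element $W_1:=\frac1k\sum_j\sigma(s_j)^*W_+s_j$ of $\mathcal C$ then satisfies
\[ W_1^*W_1\leq\frac1k\sum_js_j^*W_+^*W_+s_j\leq(r^2-c)e, \]
contradicting minimality.
Hence $\sigma(x)W=Wx$ for all $x\in eMe$.
It follows that $W^*W$ is central in $eMe$, so $W^*W=r^2e$.

The formula $xh\mapsto r^{-1}\sigma(x)Wh$, for $x\in Me$ and $h\in eH$, now preserves inner products.
It defines an isometry $H\to K$ that exhibits $\pi\times\rho$ as a subrepresentation of $\sigma\times\rho'$.
The latter is continuous for the minimal norm.
\end{proof}

\section{Averaging over an approximate diagonal}
\label{AvgSec}

We use the amenability of nuclear $C^*$-algebras in the following form.

\begin{thm}[{Haagerup \cite[Theorem 3.1]{Haa}}]\label{Diagonal}
Let $A$ be separable and nuclear.
There is a sequence of finite convex combinations $d_m=\sum_j\lambda_j\,x_j^*\otimes x_j$, with $x_j\in A^1$, such that for all $a\in A$,
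\[ \Big\|\sum_j\lambda_j(ax_j^*\otimes x_j-x_j^*\otimes x_ja)\Big\|_\wedge\to0
 \quad\text{and}\quad \sum_j\lambda_jx_j^*x_ja\to a. \]
Here $\|\cdot\|_\wedge$ is the projective norm, and the dependence of $\lambda_j,x_j$ on $m$ is suppressed.
\end{thm}

(The nonunital case follows from the unital one: take such a sequence for $A^\sim$ and replace $x_j$ by $e_mx_j$, where $e_m$ is sufficiently far along an approximate unit.)

If $H$ is a Hilbert space, then $H\otimes A$ is a Hilbert $A$-module, on which $B(H)\otimes1$ and $1\otimes A$ act by commuting adjointable operators.
Each colour will give rise to an object of the following kind.

\begin{defn}\label{ModelDefn}
A \textbf{model} over $A$ consists of:
\begin{enumerate}
\item[(a)] a finite set $Z$ and, for each $z\in Z$, a representation $\pi_z$ of $A$ on a Hilbert space $H_z$, a finite rank positive contraction $P_z$ on $H_z$, and a positive contraction $c_z\in A$;
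\item[(b)] a vector $w$ in $E:=(\bigoplus_zH_z)\otimes A$ such that
\[ ww^*\leq Q:=\bigoplus_zP_z\otimes c_z. \]
\end{enumerate}
We write $\pi(a):=\bigoplus_z\pi_z(a)\otimes1$ for the resulting action of $A$ on $E$.
\end{defn}

\begin{lemma}\label{OneColour}
Let $F=\bigoplus_{z\in Z}M_{r_z}$, let $\psi:A\to F$ be c.p.c., and let $\phi:F\to A$ be c.p.c.\ order zero.
There are data $(\pi_z,H_z,R_z,c_z)_{z\in Z}$ as in Definition \ref{ModelDefn} (a), and a vector $\xi\in E$, such that
\[ \xi^*\pi(a)\xi=\phi\psi(a)\quad(a\in A)\qquad\text{and}\qquad\xi\xi^*=\bigoplus_zR_z\otimes c_z. \]
\end{lemma}

\begin{proof}
Write the $z$th component of $\psi$ as $V_z^*\pi_z(\cdot)V_z$, for a representation $\pi_z$ and a contraction $V_z:\C^{r_z}\to H_z$.
The order zero functional calculus \cite{WZ09} gives a c.p.c.\ map $\phi^{1/2}:F\to A$ with $\phi^{1/2}(x)\phi^{1/2}(y)=\phi(xy)$.
Let $e^z_{kl}$ be the matrix units of $M_{r_z}$, and set
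\[ \xi:=\sum_z\sum_{k=1}^{r_z}V_ze_k\otimes\phi^{1/2}(e^z_{1k}),\qquad R_z:=V_zV_z^*,\qquad c_z:=\phi(e^z_{11}). \]
The first identity follows from $e^z_{k1}e^z_{1l}=e^z_{kl}$.
The second holds because $e^z_{1k}e^{z'}_{l1}$ equals $e^z_{11}$ when $(z,k)=(z',l)$ and vanishes otherwise.
\end{proof}

The next lemma turns \eqref{OrderCond} into an upper bound for $\xi\xi^*$.
The bound is polynomial in $x$, which will let us compute its average.

\begin{lemma}\label{PolyBound}
Let $\pi$ be an action of $A$ by adjointable operators on a Hilbert $A$-module $E$.
Let $\xi\in E$, $x\in A$ and $\gamma,t>0$, and put $b:=x(x^*x+t)^{-1}x^*$, a positive contraction in $A$.
If $\xi^*\pi(b)\xi\leq b+\gamma$, then
\[ \pi(x)^*\xi\xi^*\pi(x)\leq\gamma\,\pi(x^*x)+\gamma t+\frac1{\gamma t}\,\big(\pi(x)^*\xi x\big)\big(\pi(x)^*\xi x\big)^*. \]
\end{lemma}

\begin{proof}
Put $y:=x(x^*x+t)^{-1/2}$, so that $b=yy^*$.
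The hypothesis says that the vector $\pi(y)^*\xi(b+\gamma)^{-1/2}$ has norm at most one.
Hence
\[ \pi(y)^*\xi(b+\gamma)^{-1}\xi^*\pi(y)\leq1. \]
Since $\gamma(b+\gamma)^{-1}\geq1-b/\gamma\geq1-xx^*/(\gamma t)$, we obtain
\[ \pi(y)^*\xi\xi^*\pi(y)\leq\gamma+\frac1{\gamma t}\,\pi(y)^*\xi xx^*\xi^*\pi(y). \]
Now multiply on both sides by $(\pi(x^*x)+t)^{1/2}$.
\end{proof}

In what follows, $o(1)$ denotes a sequence of scalars that tends to $0$ as $m\to\infty$.

\begin{prop}\label{Models}
Let $A$ be separable, nowhere scattered and $(n,\gamma,\dl)$-approximable, where $(n+1)\gamma+\dl<1$.
Then there are constants $\beta>\theta>0$ and $C>0$ and, for each $i=0,\dots,n$, a sequence of models indexed by $m\in\N$, with the following properties for every $a\in A$.
\begin{enumerate}
\item[(i)] In each sequence, $\max_z\|[P_z,\pi_z(a)]\|\to0$ and $\|\pi(a)w-wa\|\to0$.
\item[(ii)] In each sequence, $\pi(a)^*(Q-\theta-Cww^*)\pi(a)\leq o(1)$.
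\item[(iii)] If $w_i$ denotes the vector of the $i$th sequence, then
\[ a^*\Big(\sum_{i=0}^nw_i^*w_i\Big)a\geq(n+1)\beta\,a^*a-o(1). \]
\end{enumerate}
\end{prop}

\begin{proof}
After increasing $\gamma$ and $\dl$ slightly, we may assume that $\gamma>0$ and that \eqref{NormCond} and \eqref{OrderCond} can be achieved with $\e=0$.
Put $\beta:=(1-\dl)/(n+1)>\gamma$ and choose $\theta\in(\gamma,\beta)$.
Choose first $t>0$ and then $k\in\N$ so that, with $C:=1/(\gamma t)$,
\begin{equation}\label{Constants}
 \gamma t+C/k<\theta-\gamma.
\end{equation}

Let $\{q_1,q_2,\dots\}$ be a dense subset of
\[ \{\mu(e_{11})\ :\ \mu:M_k\to A\text{ c.p.c.\ order zero}\}. \]
Every irreducible representation $\rho$ of $A$ is infinite dimensional.
By Kadison's transitivity theorem, the elements of $A$ for which a given $k$-dimensional subspace is reducing map onto $M_k$.
The cone over $M_k$ is projective \cite[Theorem 10.2.1]{Lor}, so this surjection has a c.p.c.\ order zero section.
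Consequently
\begin{equation}\label{Detect}
 \sup_l\|\rho(q_l)\|=1.
\end{equation}

By Proposition \ref{Nuclear}, $A$ is nuclear.
Take $d_m$ as in Theorem \ref{Diagonal}, and define positive maps $\Lambda_m(y):=\sum_j\lambda_jx_jyx_j^*$.
These are contractive, because each $x_j$ is a contraction.
Applying the bilinear map $(u,v)\mapsto vyu$ to the first limit in Theorem \ref{Diagonal} gives $\|\Lambda_m(ya-ay)\|\to0$ for all $a,y\in A$.
If $q=\mu(e_{11})$ as above, then $q^2=\mu(e_{1l})\mu(e_{l1})$ and $\mu(e_{ll})^2=\mu(e_{l1})\mu(e_{1l})$.
Hence $\|k\Lambda_m(q^2)-\Lambda_m(\mu(1)^2)\|\to0$, and so
\begin{equation}\label{Small}
 \|\Lambda_m(q^2)\|\leq1/k+o(1).
\end{equation}

\textbf{The construction.}
Fix $m$.
Let $\zeta_j$ be independent random variables, uniformly distributed on the cube roots of unity.
For $q\in\{q_1,\dots,q_m\}$, consider the random element
\begin{equation}\label{RandomElement}
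 x:=\sum_j\zeta_j\lambda_j^{1/2}x_jq,
\end{equation}
which takes finitely many values.
Choose a triple satisfying \eqref{NormCond} and \eqref{OrderCond}, with $\e=0$, on the finite set consisting of all products $x_jx_l^*$ and all values of $x(x^*x+t)^{-1}x^*$.
Apply Lemma \ref{OneColour} to each colour $(\psi_i,\phi_i)$.
Dropping the index $i$, define
\[ P_z:=\sum_j\lambda_j\pi_z(x_j)^*R_z\pi_z(x_j),\qquad w:=\sum_j\lambda_j\pi(x_j)^*\xi x_j. \]
Then $Q=\sum_j\lambda_j\pi(x_j)^*\xi\xi^*\pi(x_j)$.
The vector $w$ is the product of the row $(\lambda_j^{1/2}\pi(x_j)^*\xi)_j$ and the contractive column $(\lambda_j^{1/2}x_j)_j$.
Therefore $ww^*\leq Q$, and we have a model.

\textbf{(i) holds.}
Apply the contractive bilinear maps $(u,v)\mapsto\pi_z(u)R_z\pi_z(v)$ and $(u,v)\mapsto\pi(u)\xi v$ to the first limit in Theorem \ref{Diagonal}.

\textbf{(iii) holds.}
We have
\[ \sum_iw_i^*w_i=\sum_{j,l}\lambda_j\lambda_l\,x_j^*\,\phi\psi(x_jx_l^*)\,x_l\geq\Big(\sum_j\lambda_jx_j^*x_j\Big)^2-\dl \]
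by \eqref{NormCond}.
Now use the second limit in Theorem \ref{Diagonal} and $1-\dl=(n+1)\beta$.

\textbf{(ii) holds.}
Fix a colour $i$ and $q\in\{q_1,\dots,q_m\}$.
Since $\phi_i\psi_i(b)\leq\phi\psi(b)$ for $b\geq0$, Lemma \ref{PolyBound} applies to every value of \eqref{RandomElement}.
We take expectations in its conclusion.
The quadratic terms give
\[ \mathbb E\big[\pi(x)^*\xi\xi^*\pi(x)\big]=\pi(q)Q\pi(q),\qquad\mathbb E\big[\pi(x^*x)\big]\leq\pi(q)^2. \]
For the quartic term, put $G_{jl}:=(\lambda_j\lambda_l)^{1/2}\pi(x_jq)^*\xi x_lq$.
Then
\[ G:=\pi(x)^*\xi x=\pi(q)wq+\sum_{j\neq l}\overline{\zeta_j}\zeta_l\,G_{jl}. \]
The variables $\overline{\zeta_j}\zeta_l$, for $j\neq l$, are orthonormal and have mean zero.
Moreover $\|\xi\|\leq1$, so
\[ \sum_{j,l}G_{jl}G_{jl}^*=\sum_j\lambda_j\,\pi(x_jq)^*\xi\Lambda_m(q^2)\xi^*\pi(x_jq)\leq\|\Lambda_m(q^2)\|. \]
It follows that $\mathbb E[GG^*]\leq\pi(q)ww^*\pi(q)+\|\Lambda_m(q^2)\|$.
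Together with \eqref{Small}, this shows that for each fixed $l$,
\begin{equation}\label{CornerBound}
 \pi(q_l)(Q-\gamma-Cww^*)\pi(q_l)\leq\gamma t+C/k+o(1).
\end{equation}

Now pass to the $C^*$-algebra of bounded sequences of adjointable operators, modulo null sequences.
There the self-adjoint element $Y:=Q-\gamma-Cww^*$ commutes with $\pi(A)$, by (i).
It suffices to prove that $(Y-(\theta-\gamma))_+\pi(a)=0$ for all $a\in A$.
If this fails for some $a$, choose an irreducible representation $\rho$ of $C^*(1,Y,\pi(A))$ that does not annihilate this product.
Since $Y$ is central, $\rho(Y)$ is a scalar $y>\theta-\gamma$, and $\rho\circ\pi$ is a nonzero irreducible representation of $A$.
By \eqref{CornerBound}, $y\|\rho\pi(q_l)\|^2\leq\gamma t+C/k$ for all $l$.
This contradicts \eqref{Constants} and \eqref{Detect}.
\end{proof}

\section{Elementary subquotients}
\label{ElemSec}

Proposition \ref{Models} will be used twice in the same way.
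We find a representation in which $ww^*$ has rank one, exactly or approximately.
The lower bound (iii) and the upper bound (ii) then leave exactly one large eigenvalue in some colour.
The following lemmas rule this out.

\begin{lemma}\label{NoRankOne}
Let $B$ be nowhere scattered, let $\sigma$ be a representation of $B$, and let $R$ be a positive operator commuting with $\sigma(B)$.
For $b\in B_+$ and $\theta>0$, the operator $(R\sigma(b)-\theta)_+$ does not have rank one.
\end{lemma}

\begin{proof}
Otherwise its range, being invariant under $R$, lies in an eigenspace $\ker(R-s)$ with $s>0$.
This eigenspace reduces $\sigma$, and $(sb-\theta)_+\in B$ acts on it with rank one.
\end{proof}

\begin{lemma}\label{Multiplicity}
Let $A$ be separable and nowhere scattered, let $b\in A$ be a positive contraction, and let $\eta>0$.
There are a finite set $\cF\subset A$ and $\e>0$ with the following property.
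Suppose that $\pi$ is a representation of $A$ and $P$ is a finite rank positive contraction with $\|[P,\pi(a)]\|<\e$ for $a\in\cF$.
If $X:=\pi(b)P\pi(b)$ has norm greater than $\eta$, then $X$ has at least two eigenvalues in $[\|X\|-\eta,\|X\|]$, counted with multiplicity.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $(\pi_m,P_m,X_m)$ with $\|[P_m,\pi_m(a)]\|\to0$ for all $a\in A$.
Form their ultraproducts $\pi,P,X$ along a free ultrafilter $\omega$, acting on the ultraproduct Hilbert space.
Then $P$ commutes with $\pi(A)$, $X=P\pi(b^2)$, and $\|X\|=\lim_\omega\|X_m\|\geq\eta$.
Put $\theta:=\|X\|-\eta/2>0$.
For $\omega$-almost all $m$, the operator $(X_m-\theta)_+$ has rank one.
Hence $(X-\theta)_+$, which is nonzero, has rank one.
This contradicts Lemma \ref{NoRankOne}.
\end{proof}

\begin{prop}\label{Product}
Under the hypotheses of Proposition \ref{Models}, $\ell^\infty(\N,A)$ is nowhere scattered.
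\end{prop}

\begin{proof}
Suppose not.
Then there are a representation $\sigma$ of $\ell^\infty(\N,A)$ on a Hilbert space $H$, and a positive contraction $b=(b_l)_l$, such that $\sigma(b)$ is the projection onto the span of a unit vector $\Omega$.
With $\beta,\theta,C$ as in Proposition \ref{Models}, choose $\e>0$ such that
\[ \alpha:=\theta+\e+C\e^2<\beta-3\e=:\beta', \]
and put $\eta:=(\beta'-\alpha)/3$.

For each $l$, go sufficiently far along the sequences of Proposition \ref{Models} to obtain $n+1$ models satisfying
\begin{gather*}
 \|\pi(b_l)w-wb_l\|\leq\e,\qquad \pi(b_l)Q\pi(b_l)\leq\theta+\e+C\pi(b_l)ww^*\pi(b_l),\\
 b_l\Big(\sum_iw_i^*w_i\Big)b_l\geq(n+1)\beta\,b_l^2-\e.
\end{gather*}
We also arrange that every pair $(\pi_z,P_z)$ in these models satisfies the commutator condition of Lemma \ref{Multiplicity} for $b_l$ and $\eta$.

For each colour $i$, the bounded sequences of vectors from the chosen modules form a Hilbert $\ell^\infty(\N,A)$-module.
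Let $\cH_i$ be its interior tensor product with $H$ over $\sigma$.
Bounded sequences of adjointable operators act on $\cH_i$, and bounded sequences of vectors define operators $H\to\cH_i$.
The last displayed inequality gives $\sum_i\|w_i\Omega\|^2\geq(n+1)\beta-\e$.
Fix a colour with $\|w_i\Omega\|^2\geq\beta-\e$, and drop the index $i$.

Let $v:H\to\cH$ and $T\in B(\cH)$ be given by the sequences $(\pi(b_l)w)_l$ and $(\pi(b_l)Q\pi(b_l))_l$.
Then
\[ \|v-w\sigma(b)\|\leq\e\qquad\text{and}\qquad vv^*\leq T\leq\theta+\e+Cvv^*. \]
Thus $\|T\|\geq\|v\Omega\|^2\geq\|w\Omega\|^2-2\e\geq\beta'$.
On the other hand, a unit vector $h$ orthogonal to $w\Omega$ satisfies $\|v^*h\|\leq\e$, and hence $\langle h,Th\rangle\leq\alpha$.
It follows that $(T-\alpha)_+$ has rank one.

The algebra $D:=\prod_{l,z}B(H_{l,z})$ acts on $\cH$ through the first tensor factors.
This action commutes with the positive contraction $c$ given by $(\bigoplus_z1\otimes c_{l,z})_l$.
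Moreover $T=cX$, where $X\in D$ has components $X_{l,z}:=\pi_{l,z}(b_l)P_{l,z}\pi_{l,z}(b_l)$.
The range of $(T-\alpha)_+$ lies in an eigenspace $\ker(c-t)$, for some $t\in(0,1]$.
Let $\rho$ be the representation of $D$ on this eigenspace.
Then
\begin{equation}\label{OneEigenvalue}
 (\rho(X)-\alpha/t)_+\text{ has rank one},\qquad\|\rho(X)\|\geq\beta'/t\geq\alpha/t+3\eta.
\end{equation}

Put $s:=\alpha/t+\eta$ and define a projection $p\in D$ by
\[ p_{l,z}:=\begin{cases}1_{(s,\infty)}(X_{l,z})&\text{if }\|X_{l,z}\|>s+\eta,\\0&\text{otherwise.}\end{cases} \]
We have $sp\leq X$ and $(X-s-\eta)_+\leq p$.
By \eqref{OneEigenvalue}, the first inequality shows that $\rho(p)$ has rank at most one, and the second shows that $\rho(p)\neq0$.
So $pDp$ has a character.
However, by Lemma \ref{Multiplicity}, every nonzero $p_{l,z}$ has finite rank at least two.
Hence there is a unital $*$-homomorphism $M_2\oplus M_3\to pDp$, a contradiction.
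\end{proof}

\section{Characters and proof of the main theorem}
\label{MainSec}

Fix a free ultrafilter $\omega$ on $\N$.
Let $A_\omega$ be the norm ultrapower of $A$, and let $A^\perp$ be the two-sided annihilator of $A$ in $A_\omega$.
For separable $A$, Kirchberg's central sequence algebra
\[ F(A):=(A_\omega\cap A')/A^\perp \]
is unital \cite{Kir}.
Its unit is the image of the element $e\in A_\omega\cap A'$ given by a sequential approximate unit.

\begin{prop}\label{NoCharacters}
Under the hypotheses of Proposition \ref{Models}, $F(A)$ has no characters.
\end{prop}

\begin{proof}
Suppose that $\chi$ is a character of $A_\omega\cap A'$ that vanishes on $A^\perp$.
For self-adjoint $y\in A_\omega\cap A'$ we have
\begin{equation}\label{SignTest}
 a^*ya\leq0\text{ for all }a\in A\quad\Longrightarrow\quad\chi(y)\leq0.
\end{equation}
Indeed, in that case $a^*y_+^3a=y_+a^*yay_+\leq0$ for all $a$, so $y_+\in A^\perp$.

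Take the models of Proposition \ref{Models}.
By (i), the sequences $w_i^*w_i$ define elements of $A_\omega\cap A'$.
By (iii), we may apply \eqref{SignTest} to $(n+1)\beta e-\sum_iw_i^*w_i$.
So some colour satisfies $\chi(w_i^*w_i)\geq\beta$.
Fix it, and write $E_m,\pi_m,Z_m$ for the data of its $m$th model.

Let $\mathcal I$ be the space of bounded sequences $\zeta=(\zeta_m)$, with $\zeta_m\in E_m$, such that
\[ \lim_\omega\|\pi_m(a)\zeta_m-\zeta_ma\|=0\qquad(a\in A). \]
It contains $w$.
For $\zeta,\zeta'\in\mathcal I$ we have $\zeta^*\zeta'\in A_\omega\cap A'$.
Let $\cH$ be the Hilbert space obtained from $\mathcal I$ and the positive form $\langle\zeta,\zeta'\rangle:=\chi(\zeta^*\zeta')$ by separation and completion.

The bounded sequences of adjointable operators that asymptotically commute with $\pi_m(A)$ form a $C^*$-algebra.
This algebra preserves $\mathcal I$ and is therefore represented on $\cH$.
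By (i), it contains $Q$ and $P:=(\bigoplus_zP_{m,z}\otimes1)_m$.
It also contains the image of
\[ B:=\prod_m\prod_{z\in Z_m}A\qquad\text{under}\qquad(y_{m,z})\mapsto\Big(\bigoplus_z1\otimes y_{m,z}\Big)_m. \]
The resulting representation $\sigma$ of $B$ on $\cH$ commutes with $P$, and $Q=P\sigma(c)$ for $c:=(c_{m,z})\in B_+$.

Let $\zeta\in\mathcal I$.
Since $\chi$ is multiplicative, $\chi(\zeta^*ww^*\zeta)=|\langle w,\zeta\rangle|^2$.
By (ii), we may apply \eqref{SignTest} to $\zeta^*(Q-\theta-Cww^*)\zeta$.
Using also $ww^*\leq Q$, we obtain
\[ |\langle w,\zeta\rangle|^2\leq\langle\zeta,Q\zeta\rangle\leq\theta\langle\zeta,\zeta\rangle+C|\langle w,\zeta\rangle|^2. \]
The left inequality shows that $Q$ has norm at least $\langle w,w\rangle\geq\beta>\theta$ on $\cH$.
The right one shows that $(Q-\theta)_+$ has rank at most one.
Thus $(P\sigma(c)-\theta)_+$ has rank one.
But $B$ is nowhere scattered by Proposition \ref{Product}, and this contradicts Lemma \ref{NoRankOne}.
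\end{proof}

We now quote the character criterion, which answers \cite[Question 3.1]{KR}.

\begin{thm}[{\cite[Theorem 1.1]{OAIchar}}]\label{Criterion}
A nonzero unital separable $C^*$-algebra $B$ is $\jsZ$-stable if and only if $B_\omega\cap B'$ has no characters.
\end{thm}

\begin{thm}\label{MainThm}
Let $A$ be a separable $C^*$-algebra with no elementary subquotients, and let $n\geq0$.
Assume either that
\begin{enumerate}
\item[(i)] $\dl_n(A)<1/(n+2)$; or, more generally, that
\item[(ii)] $A$ is $(n,\gamma,\dl)$-approximable for some $\gamma,\dl\geq0$ with $(n+1)\gamma+\dl<1$.
\end{enumerate}
Then $A$ is nuclear and $\jsZ$-stable.
\end{thm}

\begin{proof}
Condition (i) is the case $\gamma=\dl=\dl_n(A)$ of (ii).
Assume (ii) and $A\neq0$.
Then $A$ is nuclear by Proposition \ref{Nuclear}, and $F(A)$ has no characters by Proposition \ref{NoCharacters}.

The unit of $F(A)$ therefore lies in the ideal generated by finitely many commutators.
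So $F(A)$ has a separable unital subalgebra $D$ without characters.
Let $B$ be the infinite maximal tensor power of $D$.
By \cite[Corollary 1.13]{Kir}, there is a unital $*$-homomorphism $B\to F(A)$.
The inclusions of the successive tensor factors define a unital $*$-homomorphism $D\to B_\omega\cap B'$, so the latter algebra has no characters.
By Theorem \ref{Criterion}, $B$ contains a unital copy of $\jsZ$, and hence so does $F(A)$.
For separable $A$ this is equivalent to $\jsZ$-stability (\cite[Section 4]{Kir}; cf.\ \cite[Proposition 5.2]{Tik14}).
\end{proof}

Conversely, every separable nuclear $\jsZ$-stable $C^*$-algebra has nuclear dimension at most one.
This is \cite[Theorem 1.3]{OAIdim}; the simple case is due to \cite{CETWW,CE}.
So an approximation property with a fixed tolerance improves itself.

\begin{cor}\label{Gap}
For a separable $C^*$-algebra $A$ with no elementary subquotients, exactly one of the following holds.
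\begin{enumerate}
\item[(i)] $A$ is nuclear and $\jsZ$-stable, and $\dl_n(A)=0$ for all $n\geq1$.
\item[(ii)] $\dl_n(A)\geq1/(n+2)$ for all $n\geq0$.
\end{enumerate}
\end{cor}

\section{Stable $C^*$-algebras}
\label{StableSec}

The identity map of a nuclear $C^*$-algebra can be approximated with a single colour, once a complementary summand is added to it.
This is a familiar dilation device; compare \cite{Dad} for commutative algebras.
We include the proof of the form we need.

\begin{lemma}\label{Complement}
Let $A$ be nuclear, let $\cF\subset A^1$ be finite, and let $\e>0$.
There are $k,m\in\N$, c.p.c.\ maps $\sigma:A\to M_k$ and $\kappa:A\to M_m(A)$, and a c.p.c.\ order zero map $\mu:M_k\to M_{1+m}(A)$, such that
\[ \|\mu\sigma(a)-\diag(a,\kappa(a))\|<\e\qquad(a\in\cF). \]
\end{lemma}

\begin{proof}
Assume that $\cF=\cF^*$, and fix $\eta>0$ with $\sqrt{3\eta}<\e/3$.
Choose u.c.p.\ maps $\sigma:A^\sim\to M_k$ and $\nu:M_k\to A^\sim$ such that $\nu\sigma$ is within $\eta$ of the identity on $a$ and $a^*a$, for all $a\in\cF$.
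Put $m:=k^2$.
The entries of a square root of the Choi matrix of $\nu$ form an isometric column $X\in M_{m,1}(A^\sim)$ with $\nu(x)=X^*(x\otimes1_k\otimes1)X$.
By the Schwarz inequality, for $a\in\cF$,
\[ \|(\sigma(a)\otimes1_k\otimes1)X-Xa\|^2\leq\|\nu\sigma(a^*a)-\nu\sigma(a)^*a-a^*\nu\sigma(a)+a^*a\|\leq3\eta. \]
The entries of $Xa$ lie in $A$.
So there is a positive contraction $e\in A$ such that
\[ \|(\sigma(a)\otimes1_k\otimes e)X-Xa\|<\e/3\qquad(a\in\cF). \]
Let $U$ be the isometry $\left(\begin{smallmatrix}X^*\\1-XX^*\end{smallmatrix}\right)\in M_{1+m,m}(A^\sim)$.
Set $\mu(x):=U(x\otimes1_k\otimes e)U^*$, and let $\kappa(a)$ be the lower right block of $\mu\sigma(a)$.
For $a\in\cF$, the upper left block is within $\e/3$ of $a$, and both off-diagonal blocks have norm less than $\e/3$.
\end{proof}

In Definition \ref{ApproxDefn} only the range $\gamma\leq\dl$ matters.
In that range, the boundary of the region in Theorem \ref{MainThm} (ii) is attained by every stable nuclear algebra.

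\begin{prop}\label{Stable}
Let $A$ be nuclear, let $n\geq0$, and let $0\leq\gamma\leq\dl$ satisfy $(n+1)\gamma+\dl=1$.
Then $A\otimes\K$ is $(n,\gamma,\dl)$-approximable.
In particular, $\dl_n(A\otimes\K)\leq1/(n+2)$.
\end{prop}

\begin{proof}
It suffices to treat a finite subset $\cF$ of the unit ball of a corner $B:=A\otimes M_r$, since the downward map can be precomposed with the compression onto $B$.
Apply Lemma \ref{Complement} to $B$, $\cF$ and $\e$.
We work in $M_{1+(n+1)m}(B)\subset A\otimes\K$, with one diagonal block of size $1$ followed by $n+1$ blocks of size $m$.
Let $\phi_i$ be a copy of $\mu$ placed on the first block together with the $i$th block of size $m$, and let $\psi_i:=\gamma\sigma$.
For $a\in\cF$, the element $\phi\psi(a)-a$ is within $(n+1)\gamma\e\leq\e$ of
\[ \diag\big(-\dl a,\ \gamma\kappa(a),\dots,\gamma\kappa(a)\big). \]
This matrix has norm at most $\dl$, and it is bounded above by $\gamma$ when $a\geq0$.
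\end{proof}

\begin{cor}\label{Trichotomy}
Let $A$ be separable, with no elementary subquotients.
Then \eqref{TrichotomyEq} holds for all $n\geq1$, and its last two lines hold also for $n=0$.
In particular, there is a simple separable stably projectionless $C^*$-algebra which is not $\jsZ$-stable and has $\dl_n=1/(n+2)$ for every $n\geq0$.
\end{cor}

\begin{proof}
Nuclearity, $\jsZ$-stability and being nowhere scattered are invariant under stabilization.
The first line follows from Corollary \ref{Gap} and the dimension bound quoted before it.
The second follows from Theorem \ref{MainThm} and Proposition \ref{Stable}, and the third from Proposition \ref{Nuclear}.
For the last assertion, stabilize the simple, separable, nuclear, stably projectionless, non-$\jsZ$-stable algebra of \cite[Theorem 4.1]{Tik12}.
\end{proof}

One might hope to weaken the hypothesis of Theorem \ref{MainThm} further, by asking only that $\psi$ be completely contractive, or only that finite sets lie close to a sum of boundedly many order zero images.
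The next result, applied to the same example, shows that this is impossible.

\begin{prop}\label{Signed}
Let $A$ be nuclear.
The identity of $A\otimes\K$ is a point-norm limit of maps $\phi_0\psi_0+\phi_1\psi_1$, where each $\psi_i$ is a self-adjoint complete contraction into a finite dimensional $C^*$-algebra and each $\phi_i$ is c.p.c.\ order zero.
\end{prop}

\begin{proof}
Take $B,\cF,\sigma,\kappa,\mu$ as in the proof of Proposition \ref{Stable}, and let $L\in\N$.
Use diagonal blocks numbered $0,\dots,L$, of size $1$ in the even positions and of size $m$ in the odd positions.
For $0\leq j<L$, place a copy $\mu_j$ of $\mu$ on blocks $j$ and $j+1$, and put $t_j:=(-1)^j(1-j/L)$.
For $a\in\cF$, the element $\sum_j\mu_j(t_j\sigma(a))$ is within $2\e$ of a block diagonal matrix with $a$ in position $0$, and with $\pm a/L$ or $\pm\kappa(a)/L$ in every other position.
So it is within $2\e+1/L$ of $a$.
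The maps $\mu_j$ with $j$ even have orthogonal ranges, as do those with $j$ odd.
These two families are the colours.
\end{proof}

\section{A unital example}
\label{UnitalSec}

In Proposition \ref{Stable} the error terms were placed in unused corners, which a unital algebra does not have.
They can instead be placed on top of point evaluations.
We do this in a variant of Villadsen's second construction \cite{Vil}.

\begin{thm}\label{Unital}
There is a simple separable unital AH algebra $A$ which is not $\jsZ$-stable and has $\dl_n(A)=1/(n+2)$ for every $n\geq1$.
\end{thm}

\begin{proof}
Let $\eta$ be the hyperplane line bundle on $\C P^d$.
Recall that $c_1(\eta)^d\neq0$, and that a complex vector bundle of rank $R\geq d$ on $\C P^d$ has a trivial subbundle of rank $R-d$.

\textbf{The construction.}
We define Hermitian vector bundles $E_j$ over compact spaces $X_j$, with rank $r_j$ divisible by $3$.
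Let $A_j$ be the algebra of continuous sections of $\End(E_j)$.
Start with $X_1:=\C P^2$ and $E_1:=\underline{\C}\oplus\eta\oplus\eta$.

At stage $j$, choose a point $y_j\in X_j$ and a finite set $\cF_j\subset A_j^1$.
Apply Lemma \ref{Complement} to $A_j$, $\cF_j$ and $1/j$, obtaining $k_j,m_j,\sigma_j,\kappa_j,\mu_j$.
Choose $s_j\in\N$ so large that $E_j^{\oplus m_j}$ embeds in the trivial bundle of rank $r_js_j/3$.
Put
\[ d_j:=2r_js_j/3,\qquad X_{j+1}:=X_j\times(\C P^{d_j})^{j+1}. \]
Let $\pr:X_{j+1}\to X_j$ be the projection, and let $\eta_0,\dots,\eta_j$ be the hyperplane bundles of the new factors.
Set
\[ W_l:=(E_j)_{y_j}\otimes\C^{s_j}\otimes\eta_l,\qquad E_{j+1}:=\pr^*E_j\oplus W_0\oplus\cdots\oplus W_j, \]
and define a unital embedding $\iota_j:A_j\to A_{j+1}$ by
\[ \iota_j(a):=(a\circ\pr)\oplus\bigoplus_{l=0}^ja(y_j)\otimes1\otimes1. \]
Each $W_l$ has a trivial subbundle of rank $r_js_j-d_j=r_js_j/3$.
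It therefore contains a copy of $\pr^*E_j^{\oplus m_j}$.

Let $A:=\varinjlim A_j$.
By a diagonal enumeration we arrange two things.
First, the images of the sets $\cF_j$ increase and have dense union in $A^1$.
Second, for each $i$, the projections of the points $y_j$ with $j\geq i$ are dense in $X_i$.
Then the image of any nonzero element of $A_i$ is nonzero at some $y_j$, so its image in $A_{j+1}$ vanishes nowhere and is full.
Thus $A$ is simple.
It is unital and infinite dimensional, hence nowhere scattered.

\textbf{$A$ is not $\jsZ$-stable.}
Let $p,q\in A_1$ be the projections onto $\underline{\C}$ and $\eta\oplus\eta$.
The bundle $\eta^{\oplus6}$ on $\C P^2$ has a trivial subbundle of rank $4$, so $4[p]\leq3[q]$.
If $A$ were $\jsZ$-stable, almost unperforation \cite[Theorem 4.5]{Ror} would give $p\precsim q$ in $A$, and hence in some $A_j$.

The range of $p$ in $E_j$ contains a trivial line bundle.
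The range $G_j$ of $q$ has rank $2r_j/3$, and
\[ G_{j+1}\cong\pr^*G_j\oplus\bigoplus_{l=0}^j\eta_l^{\oplus d_j}. \]
By induction and the K\"unneth formula, the top Chern class of $G_j$ is nonzero.
So $G_j$ has no nowhere vanishing section, and $p\precsim q$ fails in every $A_j$.
Therefore $A$ is not $\jsZ$-stable, and $\dl_n(A)\geq1/(n+2)$ by Theorem \ref{MainThm}.

\textbf{The upper bound.}
Let $j\geq n\geq1$ and put $\lambda:=1/(n+2)$.
For $i=0,\dots,n$, define
\[ F_i:=M_{k_j}\oplus\End((E_j)_{y_j}),\qquad\psi_i(a):=(\lambda\sigma_j(a),\,a(y_j))\quad(a\in A_j). \]
Extend $\psi_i$ to a c.p.c.\ map on $A$ by Arveson's theorem.

Define $\phi_i:F_i\to A_{j+1}$ as follows.
On the first summand, it is the pullback of $\mu_j$, acting on $\pr^*E_j$ together with the copy of $\pr^*E_j^{\oplus m_j}$ inside $W_i$.
On the second summand, it is $x\mapsto x\otimes1\otimes1$, acting on $W_{i+1}$ if $i<n$, and on $W_0\oplus\bigoplus_{l>n}W_l$ if $i=n$.
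Since $n\geq1$, the two parts have orthogonal ranges, and $\phi_i$ is c.p.c.\ order zero.

For $a\in\cF_j$, the second summands together reproduce $\iota_j(a)$ on $\bigoplus_lW_l$.
Hence $\phi\psi(a)-\iota_j(a)$ is within $1/j$ of the orthogonal sum of
\[ \big((n+1)\lambda-1\big)\,a\circ\pr=-\lambda\,a\circ\pr \]
and $n+1$ copies of $\lambda\,\kappa_j(a)\circ\pr$.
Its norm is thus at most $\lambda+1/j$.
Since $\|\phi\psi\|\leq n+1$ and the sets $\cF_j$ increase to a dense subset of $A^1$, we conclude that $\dl_n(A)\leq\lambda$.
\end{proof}

\begin{remark}
The restriction $n\geq1$ in Theorem \ref{Unital} is necessary.
When $n=0$ the map $\phi\psi$ is contractive.
If $A$ is unital, then applying \eqref{NormCond} to $2b-1$ gives \eqref{OrderCond} with $\gamma=\dl/2$.
So for unital algebras, Theorem \ref{MainThm} (ii) applies as soon as $\dl_0(A)<2/3$.
We have not determined the best constant for one colour within the class of unital algebras.
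\end{remark}

\end{document}
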